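\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\oh}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\tG}{\widetilde G}
\newcommand{\bK}{\overline K}
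\newcommand{\red}{\mathrm{red}}
\newcommand{\rig}{\mathbin{\!\fatslash\,}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Fixed loci of connected groups]{The structure of fixed loci of connected groups on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper and Janda classified the torus actions on a reduced tame Deligne--Mumford stack that are trivial on the coarse moduli space. Answering two of their questions, we extend the classification to non-abelian groups and to Artin stacks. For reductive groups, we determine exactly when it holds, allowing the stack to be nonreduced and to have wild or positive-dimensional stabilizers.
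\end{abstract}

\maketitle

\section{Introduction}

This paper describes the actions of a connected algebraic group on an algebraic stack that move no point. These are the actions that one finds on fixed loci, and they need not be trivial. For a torus acting on a reduced, separated and tame Deligne--Mumford stack, Alper and Janda \cite[Thm.~1.1]{AJ} proved that such an action is the twist of a trivial action by a Kummer gerbe. They asked whether there are analogues for (tame) Artin stacks and for non-abelian groups \cite[\S1.2]{AJ}. We answer both questions.

The example to keep in mind is the action of $\PGL_n$ on $B\mu_n$ with quotient $B\SL_n$. It is nontrivial, but the induced action of $\SL_n$ is trivial. Every central isogeny gives an example of this kind, and our results say when an action is obtained from one of them.

\subsection{The main theorem}
Let $\bk$ be an algebraically closed field of characteristic $p\ge 0$. Unless we say otherwise, a \emph{stack} is a quasi-separated algebraic stack of finite type over $\bk$ with separated diagonal and affine stabilizers. We call it \emph{tame} if its geometric stabilizers are finite and linearly reductive; its inertia need not be finite.

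Throughout, $G$ is a smooth connected algebraic group, not necessarily affine, acting on a stack $X$, and $\cX=[X/G]$. We say that $G$ \emph{fixes the $R$-points} if $g\xi\cong\xi$ for all $g\in G(\bk)$ and $\xi\in X(R)$. A \emph{reparameterization} of $G$ is a surjection $G'\to G$ of smooth connected groups with finite diagonalizable, hence central, kernel. We write $\bk[\epsilon]$ for the dual numbers.

\begin{theorem}\label{thm:main}
Let $X$ be connected with finite stabilizers. Assume one of the following.
\begin{enumerate}[(a)]
\item $G$ is reductive and fixes the $\bk[\epsilon]$-points.
\item $G$ is reductive and fixes the $\bk$-points, and $X$ is reduced and Deligne--Mumford.
\item $G$ fixes the $\bk$-points, and $X$ is reduced and tame. Moreover, $X$ is Deligne--Mumford, or $X$ is seminormal, or $\Hom(G,\Ga)=0$.
\end{enumerate}
Then there is a reparameterization $1\to\mu\to\tG\to G\to1$ with the following properties.
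\begin{enumerate}[(1)]
\item There is a central closed subgroup $\mu_{\cX}\subset I_{\cX/BG}$, restricting to $\mu_X\subset I_X$, and an isomorphism over $BG$
\[\cX\rig\mu_{\cX}\cong Y\times BG,\qquad\text{where } Y:=X\rig\mu_X.\]
\item The group $\tG$ acts trivially on $X$. The resulting morphisms
\[X\times B\tG\to\cX\to Y\times BG\]
identify $\cX$ with the contracted product $p_1^*X\wedge^\mu p_2^*B\tG$ of $\mu$-gerbes over $Y\times BG$.
\item There is a smooth closed subgroup $\cN\subset I_{\cX}$, restricting to $\tG_X$ on $X$, such that $\cX\rig\cN\cong Y$. The gerbe $\cX\to Y$ is induced from the $\mu$-gerbe $X\to Y$ along $\mu\subset\tG$.
\item For every $x\in X(\bk)$ we have $\tG\cong\Stab_{\cX}(x)^0_{\red}$ over $G$, and the trivialization in (2) is unique. Let $Y'$ be a stack with finite stabilizers or an arbitrary Deligne--Mumford stack. Then every morphism $\cX\to Y'\times BG$ over $BG$ is induced by a morphism $Y\to Y'$, which is unique up to unique isomorphism.
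\end{enumerate}
Conversely, (2) implies that $G$ fixes the $\bk[\epsilon]$-points. For reductive $G$, condition (a) is therefore necessary and sufficient.
\end{theorem}

\subsection{Special cases and method of proof}

\begin{remark}[The case of a torus]
A group that acts trivially on a coarse moduli space fixes the $\bk$-points. If $G$ is a torus, then so is $\tG$, and in suitable coordinates on both groups the isogeny is $(t_i)\mapsto(t_i^{r_i})$ with $r_1|\cdots|r_n$. Thus \cite[Thm.~1.1]{AJ} is contained in each of (b) and (c). Already for tori, (b) removes tameness and (c) removes the Deligne--Mumford hypothesis. For nonreduced stacks, \cite[Thm.~1.9]{AJ} assumes that a reparameterization acts trivially, whereas (a) deduces this from a condition on tangent vectors.
\end{remark}

\begin{remark}[Sharpness]
If $p=0$, then (c) applies to every $G$ and every reduced $X$ with finite stabilizers. If $p>0$, then the actions of a given group $G$ that fix the $\bk$-points satisfy the conclusion for all connected reduced tame stacks \emph{if and only if} $\Hom(G,\Ga)=0$; see Example~\ref{ex:additive}. This class includes reductive groups, their parabolic subgroups, and abelian varieties. In (a), one cannot replace $\bk[\epsilon]$ by $\bk$, even if $X$ is smooth (Example~\ref{ex:maps}).
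\end{remark}

When a non-reductive group acts on a wild Deligne--Mumford stack, the isogeny can vary from point to point. Once this is allowed, the structure persists for every $G$.

\begin{theorem}\label{thm:wild}
Let $X$ be reduced and Deligne--Mumford, and assume that $G$ fixes the $\bk$-points. Then the identity components of the stabilizers form a smooth open subgroup $\cN\subset I_{\cX}$, and $\cM=\cN\cap I_{\cX/BG}$ is \'etale and central. The Deligne--Mumford stack $Y=X\rig\cM_X$, whose diagonal may be nonseparated, satisfies $\cX\rig\cM\cong Y\times BG$ and $\cX\rig\cN\cong Y$. The morphism $\cX\to Y$ is initial among morphisms to Deligne--Mumford stacks.
\end{theorem}

\begin{remark}[Method of proof]
Parts (1)--(3) follow formally once some reparameterization $G'$ acts trivially (Proposition~\ref{prop:structure}). The task is thus to construct a homomorphism from $G'_X$ to the inertia of $\cX$. In cases (b) and (c), we construct it at the generic points, extend it over the normalization by Zariski's Main Theorem, and descend it. In case (a), we construct it at closed points, deform it using Kempf vanishing, and algebraize the deformation one torus at a time.
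\end{remark}

\begin{remark}[Earlier work]
The form of (1)--(4) is due to \cite{AJ}. Reparameterizations of torus actions go back to Kresch \cite{Kr} and were developed in \cite[\S5.4]{AHR} and \cite[App.~A]{AKLPR}; the latter also treats Artin stacks. We use the description of fixed points as splittings of stabilizer extensions from \cite{Ro05,Ro22,AKLPR}. Romagny \cite{Ro22} proved that fixed stacks of reductive groups are algebraic when the diagonal is affine, and observed that fixed stacks of smooth connected groups are closed in the Deligne--Mumford case but not for $B\alpha_p$. He also used descent of homomorphisms along schematically dominant maps, as we do in \S\ref{ss:reduced}. For tori, Lemma~\ref{lem:formal} reflects the known formula for the cotangent complex of the stack of graded points \cite[Lem.~1.5.5]{HL}. Fixed loci of compact groups on differentiable stacks are studied in \cite{JYC,Pa}.
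\end{remark}

\subsection{Positive-dimensional stabilizers}
For general Artin stacks, trivializations are not unique, so (4) cannot be expected. The rest of Theorem~\ref{thm:main} does extend. For $x\in X(\bk)$, the group $\Stab_{\cX}(x)$ acts on $\Lie\Stab_X(x)$ and on the space $T_xX$ of isomorphism classes of first-order deformations of $x$. Let $\Lambda_X$ be the lisse-\'etale sheaf of those cocharacters of $I_X$ that act trivially on both spaces at every $\bk$-point. It is a local form of the central cocharacters used in \cite{BDIKP}. We write $\widehat G$ for the character group of $G$.

\begin{theorem}\label{thm:criterion}
Let $G$ be reductive and let $X$ be any connected stack. Then (1)--(3) of Theorem~\ref{thm:main} hold for some reparameterization if and only if
\begin{enumerate}[(i)]
\item for every closed point $x$, each $g\in G(\bk)$ lifts to an element of $\Stab_{\cX}(x)$ that acts trivially on $T_xX$ and on $\Lie\Stab_X(x)$; and
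\item a canonical class $o\in H^1(X,\Lambda_X\otimes\widehat G_{\bQ})$, defined whenever (i) holds, vanishes.
\end{enumerate}
In particular, (i) suffices if $G$ is semisimple or $X$ has finite stabilizers.
\end{theorem}

\begin{theorem}\label{thm:normal}
Let $X$ be connected and normal, with linearly reductive geometric stabilizers. If $G$ is affine and fixes the $\bk$-points, then (1)--(3) of Theorem~\ref{thm:main} hold for some reparameterization.
\end{theorem}

Theorem~\ref{thm:normal} applies, for instance, to toric Artin stacks. It fails for every non-affine $G$, it fails for seminormal $X$, and it fails if only the closed points have linearly reductive stabilizers (Example~\ref{ex:artin}).

We do not give a criterion for non-reductive groups acting on arbitrary stacks, and we do not consider the question on attractors raised in \cite{AJ}.

\section{Examples}

We first look at a moduli problem and then test the hypotheses of the theorems.

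\subsection{Stable maps in positive characteristic}

\begin{example}\label{ex:maps}
Let $p>0$, and let $\Gm$ act on the stack of stable maps to $\mathbb P^1$ by scaling the target. The cover $z\mapsto z^d$, marked at $0$ and $\infty$, is fixed and has stabilizer $\mu_d$. If $p|d$, its residual gerbe is tame but not Deligne--Mumford. Case (c) applies, and $\tG\to\Gm$ is the $d$th power map.

Now take $d=p$ and omit the markings. The stabilizer $H$ is the Frobenius kernel of $\PGL_2$, and the residual gerbe $X=BH$ is smooth with a single point $x$. The group $\Stab_{\cX}(x)^0_{\red}$ is the diagonal torus, which acts nontrivially on $\Lie H=\mathfrak{pgl}_2$. Hence no reparameterization acts trivially on $X$.
\end{example}

\subsection{Counterexamples}
Let $A$ be a commutative affine group and $C$ a variety. A central extension of $G_C$ by $A_C$ is a multiplicative family of $A$-torsors $P_g$ on $C$. It defines an action of $G$ on $X=C\times BA$, in which $g$ twists by $P_g$. This action fixes the $\bk$-points. If $P_g$ is nontrivial, then the automorphism $g$ of $X$ is not isomorphic to the identity, and so no reparameterization acts trivially.

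\begin{example}[Additive characters]\label{ex:additive}
Let $p>0$, and let $\chi\colon G\to\Ga$ be a nonzero homomorphism. If $C$ is a cuspidal cubic, then $\Pic^0(C)=\Ga$ is killed by $p$. Line bundles rigidified at a point have no automorphisms, so the Poincar\'e bundle gives a multiplicative family of $\mu_p$-torsors. Pulling it back by $\chi$, we obtain an action on the reduced, proper and tame stack $C\times B\mu_p$ for which (2) fails.

Similarly, the Artin--Schreier torsors $u^p-u=s\chi(g)$ on $\bA^1=\Spec\bk[s]$ define an action on $\bA^1\times B(\mathbb Z/p)$ for which (2) fails. Thus $\cN$ need not be constant in Theorem~\ref{thm:wild}.
\end{example}

\begin{example}[Artin stacks]\label{ex:artin}
If $C$ is a nodal cubic, then $\Gm=\Pic^0(C)$ acts on the seminormal stack $C\times B\Gm$. Each $P_g$ is locally trivial, so condition (i) of Theorem~\ref{thm:criterion} holds; therefore $o\neq0$. A non-affine group surjects onto $\Pic^0(C)$ for a nonzero abelian variety $C$, and its action on the smooth stack $C\times B\Gm$ violates (2).

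Finally, the scaling action of $\Gm$ on $[\bA^2/\SL_2]$ fixes both $\bk$-points and violates (i) at the origin. For $p=0$, this stack is smooth and has a good moduli space.
\end{example}

\begin{example}[Nonseparated diagonal]
Let $p\ne2$, and give $\bA^1\times B\mu_2$ the Kummer action of $\Gm$. Rigidify along the open subgroup of $\bA^1\times\mu_2$ that omits $(0,-1)$. The action becomes trivial after squaring, and it is nontrivial on the residual gerbe at $0$. Since the generic stabilizer is trivial, (1) fails. So the diagonal has to be assumed separated, here as well as in \cite[Thm.~1.9]{AJ}.
\end{example}

\section{Gerbes and group actions on stacks}

\subsection{Rigidification}
A flat, finitely presented subgroup $\mathcal H\subset I_{\cZ}$ determines a gerbe $\cZ\to\cZ\rig\mathcal H$ with relative inertia $\mathcal H$ \cite[Thm.~A.1]{AOV}. A morphism out of $\cZ$ factors through a gerbe exactly when it kills the relative inertia, and the factorization is unique up to unique isomorphism. The contracted product of two $\mu$-gerbes is the rigidification of their fiber product along the antidiagonal $\mu$. If $\mu\subset\tG$ is central, the gerbe \emph{induced} from a $\mu$-gerbe $X\to Y$ is the antidiagonal rigidification $(X\times B\tG)\rig\mu\to Y$.

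\subsection{Lifts and trivializations}\label{ss:lifts}
Put $\Gamma=I_{\cX}\times_{\cX}X$. It is a separated group algebraic space of finite type over $X$, and there is an exact sequence
\[1\to I_X\to\Gamma\xrightarrow{\pi}G_X.\]
For $\xi\in X(S)$, the points of $\Gamma_\xi$ are the pairs $(g,\ g\xi\xrightarrow{\sim}\xi)$. If $G$ fixes the $\bk$-points, then $\pi$ is surjective, because its image is constructible and contains all $\bk$-points. For a point $x$ we write $H_x=\Stab_X(x)$ and $\fh_x=\Lie H_x$.

Let $\rho\colon G'\to G$ be a homomorphism of smooth connected groups. A \emph{lift} of $\rho$ at $\xi\in X(S)$, or over $S$, is a homomorphism $\sigma\colon G'_S\to\Gamma_\xi$ with $\pi\sigma=\rho$. Equivalently, it is an extension of $\xi$ to a morphism $S\times BG'\to[X/G']$ over $BG'$.

A \emph{trivialization} is a lift $\sigma\colon G'_X\to\Gamma$ over $X$ itself. By naturality it commutes with $I_X$. The rule $(\alpha,g)\mapsto\alpha\sigma(g)$ on arrows defines a morphism
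\begin{equation}\label{eq:triv}
X\times BG'\to[X/G']=\cX\times_{BG}BG'
\end{equation}
over $BG'$. It is an isomorphism, since its base change to $\Spec\bk$ is the identity. Conversely, such an isomorphism gives a trivialization. This is what we mean by saying that $G'$ acts trivially.

We call a lift at $x\in X(\bk)$ \emph{inert} if $G'$ acts trivially on $\fh_x$ and $T_xX$ through it. A lift over a finite type scheme is inert if it is so at every $\bk$-point. Trivializations are inert, by \eqref{eq:triv}.

\subsection{Rigidity of homomorphisms}
In this subsection $S$ is a scheme of finite type over $\bk$, $s\in S(\bk)$, and $S_n$ is the $n$th infinitesimal neighborhood of $s$.

\begin{lemma}\label{lem:detect}
Let $P$ be a scheme of finite type over $\bk$ and $Z\to S$ a separated algebraic space. If two $S$-morphisms $P_S\to Z$ agree over every $S_n$, then they agree over an open neighborhood of $s$.
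\end{lemma}

\begin{proof}
We may take $P$ and $S$ affine. The equalizer is cut out by finitely many functions $\sum f_j\otimes a_j$, with the $f_j\in\oh(P)$ linearly independent over $\bk$. Each $a_j$ lies in $\bigcap_n\fm_s^n$, and so vanishes near $s$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $E$ be a separated group algebraic space of finite type over $S$, and $N\subset E$ a closed normal subgroup. Let $Q$ be an algebraic group over $\bk$, and let $a,b\colon Q_S\to E$ be homomorphisms such that $ba^{-1}$ takes values in $N$ and $a_s=b_s$. If $Q$ acts trivially on $\Lie N_s$ through $a_s$ and $\Hom(Q,\Lie N_s)=0$, then $a=b$ near $s$.
\end{lemma}

\begin{proof}
Let $R'\to R$ be a surjection of Artinian quotients of $\oh_{S,s}$ with kernel $\bk$, and suppose that $a_R=b_R$. Over $R'$, the map $ba^{-1}$ is given by a morphism $c\colon Q\to\Lie N_s$ satisfying $c(gh)=c(g)+a_s(g)\cdot c(h)$. The hypotheses force $c=0$. By induction $a=b$ over each $S_n$, and Lemma~\ref{lem:detect} applies.
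\end{proof}

\subsection{From a trivialization to the gerbe structure}

\begin{proposition}\label{prop:structure}
If $X$ is connected and some reparameterization of $G$ acts trivially on $X$, then (1)--(3) of Theorem~\ref{thm:main} hold. The trivialization $\tG_X\to\Gamma$ is a closed immersion with image $\cN|_X$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a trivialization of a reparameterization $G'\to G$ with kernel $\mu'$. We claim that the kernel of $\sigma\colon\mu'_X\to I_X$ is constant. Let $S\to X$ be a smooth chart, and let $\nu\subset\mu'$ be the kernel at $s\in S(\bk)$. Since $\Hom(\nu,\Ga)=0$, Lemma~\ref{lem:rigid} shows that $\sigma$ kills $\nu$ near $s$. The kernel of the induced map on $(\mu'/\nu)_S$ is finite over $S$ and trivial at $s$, so it is trivial near $s$. The claim follows because $X$ is connected.

Set $\tG=G'/\nu$ and $\mu=\mu'/\nu$. Then $\sigma$ descends to a monomorphism $\tG_X\to\Gamma$. This is finite, because $\tG\to G$ is finite and $\pi$ is separated, and so it is a closed immersion. The subgroup $\mu_X:=\sigma(\mu)\subset I_X$ commutes with $I_X$ and with $\sigma(\tG)$, and is therefore central in $\Gamma$. Put $Y=X\rig\mu_X$.

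By \eqref{eq:triv}, the morphism $X\times B\tG\to\cX$ is a base change of the gerbe $B\tG\to BG$. Its relative inertia is
\[\{(\alpha,g):\alpha\sigma(g)=1\}=\{(\sigma(z)^{-1},z):z\in\mu\}.\]
Thus $\cX$ is the antidiagonal rigidification of the $\mu\times\mu$-gerbe $X\times B\tG\to Y\times BG$. This proves (2) and the last assertion of (3). Taking for $\mu_{\cX}$ the relative inertia of $\cX\to Y\times BG$ gives (1).

Finally, let $\cN$ be the relative inertia of the gerbe $\cX\to Y$. Over $X$, an element $\alpha\sigma(g)$ belongs to $\cN$ exactly when $\alpha\in\mu_X$. Hence $\cN|_X=\sigma(\tG_X)$, which gives (3).
\end{proof}

\section{Extensions by finite groups and the reduced case}

Here we produce a trivialization in cases (b) and (c) of Theorem~\ref{thm:main}, and we prove Theorem~\ref{thm:wild}. We use Nagata's theorem throughout: over an algebraically closed field of characteristic $p>0$, a linearly reductive group has diagonalizable identity component, and its component group has order prime to $p$.

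\subsection{Extensions over a field}
Let $K\supset\bk$ be a field, possibly imperfect, with algebraic closure $\bK$.

\begin{lemma}\label{lem:torsors}
Let $P$ be a smooth connected group over $\bk$ and $\nu$ a finite diagonalizable group. Every $\nu$-torsor on $P_{\bK}$ is pulled back from $P$. A $\nu$-torsor on $P_K$ is trivial if it is trivial over the identity and over $P_{\bK}$.
\end{lemma}

\begin{proof}
We may assume $\nu=\mu_n$. By Rosenlicht's theorem $\oh(P_K)^\times=K^\times\times\widehat P$, so Kummer theory gives an exact sequence
\[0\to(K^\times\times\widehat P)/n\to H^1(P_K,\mu_n)\to\Pic(P_K)[n]\to0.\]
Let $B$ be a Borel subgroup of the largest smooth connected affine subgroup of $P$. By Chevalley's theorem, $V=P/B$ is smooth and proper. The map $P\to V$ is a composite of $\Ga$-torsors and $\Gm$-torsors, so $\Pic(P_K)=\coker(\widehat B\to\Pic V_K)$. It follows that the maps $\Pic P\to\Pic P_K\to\Pic P_{\bK}$ are injective. The cokernel of their composite is $A(\bK)/A(\bk)$, where $A$ is the abelian variety $(\Pic^0_V)_{\red}$. This group is torsion-free, so $\Pic(P)[n]=\Pic(P_{\bK})[n]$. Both assertions now follow by comparing the exact sequences for $\bk$, $K$ and $\bK$.
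\end{proof}

\begin{lemma}\label{lem:field}
Let $1\to H\to E\to G_K\to1$ be an extension with $H$ finite. Assume that $H$ is linearly reductive, or that $H$ is \'etale and $G$ is reductive. Then some reparameterization $G'\to G$, defined over $\bk$, lifts to a homomorphism $G'_{\bK}\to E_{\bK}$. For any reparameterization, such a lift is unique and is defined over $K$.
\end{lemma}

\begin{proof}
In both cases $H^0_{\bK}$ is diagonalizable. Let $E'=(E_{\bK})^0_{\red}$, and let $\nu=\nu^0\rtimes\nu_{\red}$ be the kernel of $E'\to G_{\bK}$. The smooth connected group $E'$ normalizes the diagonalizable group $\nu^0$ and the \'etale group $\nu_{\red}$, so it centralizes both. Thus $\nu$ is central. It is diagonalizable: in the first case the order of $\nu_{\red}$ is invertible in $\bk$, and in the second case $E'$ is reductive.

By Lemma~\ref{lem:torsors}, $E'\cong G'_{\bK}$ for a $\nu$-torsor $G'\to G$. The graph of the multiplication of $E'$ is a reduced irreducible component of $((G'\times G')\times_GG')_{\bK}$. It is therefore defined over $\bk$, and the same is true of the inverse and the identity. This makes $G'\to G$ a reparameterization.

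The ratio of two lifts is a pointed morphism from the variety $G'_{\bK}$ to a finite scheme, which proves uniqueness. For the last assertion we may then assume, by Galois descent, that $K$ is separably closed. The group $E''=E\times_GG'$ becomes $H\rtimes G'$ over $\bK$. Hence $(E'')^0\to G'_K$ is a torsor under the diagonalizable group $H^0$. It has a section by Lemma~\ref{lem:torsors}. As $H^0$ is infinitesimal, this is the only section over $\bK$, and so it agrees with the given lift.
\end{proof}

\subsection{The reduced case}\label{ss:reduced}
The next lemma uses Weil's argument for extending rational homomorphisms.

\begin{lemma}\label{lem:zmt}
Let $\xi\in X(S)$ with $S$ a normal variety, and let $\sigma_\eta$ be a lift of $G'\to G$ at the generic point of $S$. Let $Z\subset\Gamma_\xi\times_GG'$ be the reduced closure of its graph. If $Z\to G'_S$ is quasi-finite, then $\sigma_\eta$ extends to a lift over $S$, with graph $Z$.
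\end{lemma}

\begin{proof}
The map $Z\to G'_S$ is separated, quasi-finite and birational, and its target is normal. By Zariski's Main Theorem it is an open immersion. Its image $V$ contains the identity section, so $V$ is dense in every fiber and $V\cdot V=G'_S$. The scheme $Z\times_SZ$ is integral, and multiplication maps its generic fiber into $Z$. Thus $Z$ is stable under multiplication. It follows that $V=G'_S$ and that $Z$ is the graph of a homomorphism.
\end{proof}

Recall that a reduced scheme is seminormal if every finite bijective morphism to it from a reduced scheme, with trivial residue field extensions, is an isomorphism. This property is smooth-local \cite{GT}.

\begin{proposition}\label{prop:reduced}
In cases (b) and (c) of Theorem~\ref{thm:main}, some reparameterization acts trivially on $X$.
\end{proposition}

\begin{proof}
Let $U=\Spec A\to X$ be a smooth presentation, and let $U'=\Spec A'$ be the normalization of $U$. Finitely many reparameterizations are dominated by a single one, namely the reduced identity component of their fiber product over $G$. So by Lemma~\ref{lem:field}, some reparameterization $G'\to G$ has a lift at every generic point of $U$. Since $\pi$ is quasi-finite, Lemma~\ref{lem:zmt} gives a lift $\sigma'$ over $U'$.

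Let $Z\subset\Gamma_U\times_GG'$ be the scheme-theoretic image of the graph of $\sigma'$. It is reduced. It is proper and quasi-finite, hence finite, over $G'_U$. As sheaves on $G'$,
\[\oh_{G'}\otimes A\subset\oh_Z\subset\oh_{G'}\otimes A'.\]
If $\sigma'$ descends as a morphism to a subring of $A'$ containing $A$, then it descends as a homomorphism, because $\Gamma$ is separated.

Suppose first that $X$ is seminormal. For each point $u\in U$, the lift $\sigma'$ provides a lift over $\overline{\kappa(u)}$. By Lemma~\ref{lem:field}, this is unique and is defined over $\kappa(u)$, so its graph is $(Z_u)_{\red}$. Hence $Z\to G'_U$ is bijective with trivial residue field extensions. It is therefore an isomorphism, and we have a lift over $U$. The two pullbacks of this lift to the reduced scheme $U\times_XU$ agree at every point. They are thus equal, and the lift descends to $X$.

In the remaining cases, we claim that there is at most one lift over any finite type $X$-scheme, reduced or not. Indeed, either all $\fh_x$ vanish, or $\Hom(G',\Ga)=\Hom(G,\Ga)=0$ and the connected group $G'$ centralizes the diagonalizable groups $H_x^0$. The claim follows from Lemmas~\ref{lem:field} and~\ref{lem:rigid}.

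Write each section of $\oh_Z$ over an affine open of $G'$ as $\sum f_j\otimes b_j$, with the $f_j$ linearly independent over $\bk$. Let $B\subset A'$ be the $A$-algebra generated by all the coefficients $b_j$. Then $\oh_Z\subset\oh_{G'}\otimes B$, so $\sigma'$ descends to a lift over $B$. Its two pullbacks to $B\otimes_AB$ coincide by the claim. This says that $b_j\otimes1=1\otimes b_j$ for every coefficient. Consequently $\Spec B\to\Spec A$ is a finite monomorphism, hence a closed immersion, and $B=A$. The lift over $U$ descends to $X$, again by the claim.
\end{proof}

\subsection{Wild Deligne--Mumford stacks}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $U\to X$ be an affine \'etale presentation. The homomorphism $\pi\colon\Gamma_U\to G_U$ is separated, unramified and surjective. So $\Gamma_U$ is a scheme, and $\Gamma_u\to G_{\kappa(u)}$ is \'etale for each $u\in U$.

Let $\Gamma_{(n)}$ and $G_{(n)}\times U$ be the $n$th infinitesimal neighborhoods of the identity sections. Then $\Gamma_{(n)}\to G_{(n)}\times U$ is a closed immersion, and an isomorphism on fibers. As $G_{(n)}\times U$ is finite and free over the reduced scheme $U$, it is an isomorphism. Hence $\pi$ is \'etale along the identity section, and $\Gamma_U$ is smooth over $U$ there. By \cite[VI$_{\mathrm B}$, Thm.~3.10]{SGA3}, this implies that the identity components of the fibers form a smooth open subgroup. Being defined pointwise, it descends to a subgroup $\cN\subset I_{\cX}$.

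The map $\cN|_X\to G_X$ is \'etale and surjective, so $\cM$ is \'etale. For $x\in X(\bk)$, the group $\Gamma_x^0$ centralizes $H_x$, and $\Gamma_x=\Gamma_x^0H_x$. Thus $\Gamma^0_x\cap H_x$ is central in $\Gamma_x$. The commutator map $\cM_X\times_X\Gamma\to I_X$ is then trivial on $\bk$-points, and hence trivial, because the identity section of $I_X$ is open.

Put $Y=\cX\rig\cN$. It has \'etale stabilizers and so is Deligne--Mumford. The map $\cX\to Y\times BG$ is a morphism of gerbes over $Y$. On relative inertia it is an epimorphism with kernel $\cM$. Therefore $Y\times BG\cong\cX\rig\cM$, and base change to $\Spec\bk\to BG$ gives $Y\cong X\rig\cM_X$. Finally, a morphism to a Deligne--Mumford stack kills each fiber of $\cN$. It kills $\cN$ itself, since the identity section of an unramified group is open.
\end{proof}

\section{A first-order criterion for reductive groups}

In this section we prove Theorem~\ref{thm:criterion} and complete the proof of Theorem~\ref{thm:main}. We use three facts about a reductive group $G'$. It is generated by its maximal tori. A representation is trivial if a maximal torus acts trivially. Finally, Kempf vanishing \cite[II.4.11]{Ja} gives
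\begin{equation}\label{eq:kempf}
H^i(G',\bk)=0\qquad(i>0).
\end{equation}

\subsection{Deforming inert lifts}
Let $\rho\colon G'\to G$ be any homomorphism with $G'$ reductive.

\begin{lemma}\label{lem:formal}
Let $R$ be a finite local $\bk$-algebra, and let $\xi\in X(R)$ have closed point $x$. Every inert lift of $\rho$ at $x$ extends uniquely to a lift at $\xi$.
\end{lemma}

\begin{proof}
We use \cite[Thm.~1.5]{Ol}. For extending a representable morphism $u$ across a square-zero thickening with ideal $J$, the automorphisms, extensions and obstruction are governed by $\Ext^i(Lu^*L,J)$ for $i=-1,0,1$. Here $L$ is the cotangent complex of the target over the base.

Let $R'\to R$ be a surjection with kernel $\bk$, and regard a lift over $R$ as a morphism $u\colon BG'_R\to[X/G']$ over $BG'$. Let $u_0$ be its closed fiber, and put
\[F=R\mathcal Hom(Lu_0^*L_{[X/G']/BG'},\oh_{BG'}).\]
Then $H^{-1}(F)=\fh_x$, $H^0(F)=T_xX$, and $H^b(F)=0$ for $b<-1$. The extensions of $u$ to $R'$ are governed by the hypercohomology groups $H^i(G',F)$, and those of the underlying object of $X(R)$ by $H^i(F)$. Forgetting the lift corresponds to the edge maps
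\begin{equation}\label{eq:edge}
H^i(G',F)\to H^i(F)^{G'}\subset H^i(F).
\end{equation}
By inertness and \eqref{eq:kempf}, we have $H^a(G',H^b(F))=0$ for $a>0$ and $b\le0$. The hypercohomology spectral sequence then shows that \eqref{eq:edge} is bijective for $i\le0$ and injective for $i=1$. So the forgetful functor between the two groupoids of extensions is an equivalence. The lemma follows by induction on the length of $R$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $S$ be a finite type scheme over $X$ and $s\in S(\bk)$. An inert lift of $\rho$ at $s$ extends to an inert lift over an \'etale neighborhood of $s$. Any two extensions agree near $s$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemmas~\ref{lem:formal} and~\ref{lem:detect}.

Suppose first that $G'=T$ is a torus. The pairs $(\xi,\sigma)$, with $\sigma$ a lift at $\xi$, form the fiber $X^{hT}$ of $\underline{\Hom}(BT,[X/T])\to\underline{\Hom}(BT,BT)$ over the identity. The stack of morphisms from $BT$ to a quasi-separated finite type stack with affine stabilizers is algebraic and locally of finite type \cite[Thm.~5.10]{AHR}. Hence so is $X^{hT}$. By Lemma~\ref{lem:formal}, the representable morphism $X^{hT}\to X$ is \'etale at every inert lift. Conversely, at a $\bk$-point where it is \'etale, \eqref{eq:edge} is bijective for $i=-1,0$, and so the lift is inert. An \'etale-local section through the \'etale locus gives the required extension.

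In general, $G'$ is a product of finitely many maximal tori \cite[Prop.~2.2]{Bo}. The product map is faithfully flat over a dense open $V\subset G'$, and multiplication $V\times V\to G'$ is faithfully flat. We thus find maximal tori $T_1,\dots,T_m$ and an open $P\subset\prod T_i$ such that multiplication $P\to G'$ is faithfully flat.

Let $\sigma_n$ be the extension of the given lift to the infinitesimal neighborhood $S_n$. After passing to an \'etale neighborhood, each $\sigma_0|_{T_i}$ extends to an inert lift $\tau_i$ over $S$. By uniqueness, $\tau_i$ agrees with $\sigma_n|_{T_i}$ over $S_n$. The morphism $\tau_1\cdots\tau_m\colon P_S\to\Gamma_S$ therefore satisfies the descent condition for $P\to G'$ over each $S_n$. After shrinking $S$, Lemma~\ref{lem:detect} shows that it descends to a morphism $\sigma\colon G'_S\to\Gamma_S$, that $\sigma$ is a homomorphism, and that $\sigma|_{T_1}=\tau_1$. Since $\tau_1$ is inert, so is $\sigma$.
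\end{proof}

\subsection{The obstruction class}\label{ss:class}
Let $G$ be reductive, with maximal central torus $C$, and let $G^{\rm sc}$ be the simply connected cover of its derived group. Consider the reparameterizations
\[\rho_n\colon G^{\rm sc}\times C\to G,\qquad(g,c)\mapsto gc^n.\]
Every reparameterization of $G$ is dominated by some $\rho_n$.

A torus in $\Gamma_x$ that acts trivially on $\fh_x$ acts trivially on the completed local ring of $H_x$ at the identity, and so centralizes $H_x^0$. In particular, \emph{an inert lift of a reductive group centralizes $H_x^0$}.

\begin{lemma}\label{lem:exist}
If condition (i) of Theorem~\ref{thm:criterion} holds at $x$, then some $\rho_n$ has an inert lift at $x$.
\end{lemma}

\begin{proof}
Let $E\subset\Gamma_x$ be the subgroup generated by the tori that act trivially on $\fh_x$ and $T_xX$. It is smooth, connected and affine, and it centralizes $H_x^0$. By (i), it surjects onto $G$, because maximal tori lift along surjections \cite[Prop.~11.14]{Bo}.

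The unipotent radical $R_uE$ maps trivially to $G$, so it lies in $H_x^0$ and is central in $E$. If it were nontrivial, some quotient of $E$ would be a central extension of $E/R_uE$ by $\Ga$. This extension splits by \eqref{eq:kempf}. Then $E$ would surject onto $\Ga$, which is impossible for a group generated by tori. Hence $E$ is reductive.

Let $N=\ker(E\to G)$. Then $N^0\subset H_x^0$ is central in $E$, and the \'etale group $N/N^0$ is central in $E/N^0$. The center of a reductive group is the preimage of the center of any central quotient, so $N$ is central. Thus $E\to G$ is a central isogeny on derived groups and a surjection on maximal central tori. It follows that some $\rho_n$ factors through $E$.
\end{proof}

We work on the site of finite type schemes smooth over $X$, with the \'etale topology. Let $\cE_n$ be the sheaf of inert lifts of $\rho_n$. The sheaf $\Lambda_X$ consists of the inert lifts of the trivial homomorphism $\Gm\to G$. By Lemma~\ref{lem:local}, the stalk of either sheaf at a $\bk$-point is the set of inert lifts at that point.

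A section $\lambda$ of $\Lambda_X$ commutes with every inert lift $\sigma$ of a reductive group $G'$. Indeed, they commute at a $\bk$-point $s$, and there they define an inert lift of $G'\times\Gm$. This extends to an \'etale neighborhood of $s$, and by uniqueness the extension restricts to $\sigma$ and $\lambda$. It follows that $\Lambda_X$ is a sheaf of abelian groups, that $\Lambda_X\otimes\widehat C$ is the sheaf of inert homomorphisms from $C$ to $I_X$, and that this sheaf acts freely on $\cE_n$ by multiplication.

The action is transitive on stalks. Indeed, let $\sigma$ and $\sigma'$ be inert lifts of $\rho_n$ at $x$. Then $\sigma'\sigma^{-1}$ takes values in $H_x^0$, which both lifts centralize. It is therefore a homomorphism to the center of $H_x^0$. This homomorphism is inert, and it kills the perfect group $G^{\rm sc}$.

Composition with $(g,c)\mapsto(g,c^m)$ gives injections $\cE_n\to\cE_{nm}$. Their colimit $\cE$ is a pseudo-torsor under $\Lambda_X\otimes\widehat C_{\bQ}=\Lambda_X\otimes\widehat G_{\bQ}$.

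Now assume (i). By Lemmas~\ref{lem:exist} and~\ref{lem:local}, each closed point has an open neighborhood on which some $\cE_n$ is locally nonempty. Since $X$ is noetherian, finitely many of these neighborhoods cover it. So $\cE_n$ is a torsor for sufficiently divisible $n$, and we define
\[o:=[\cE]\in H^1(X,\Lambda_X\otimes\widehat G_{\bQ}).\]

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (2) holds, then some $\rho_n$ has a trivialization. It is inert, so (i) holds and $\cE$ has a global section. Conversely, assume (i) and $o=0$. By quasi-compactness, a global section of $\cE$ lies in some $\cE_n$. By smooth descent it is a trivialization, and Proposition~\ref{prop:structure} applies. For the last assertion, $\widehat G=0$ if $G$ is semisimple, and $\Lambda_X=0$ if the stabilizers are finite.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:tangent}
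In case (a) of Theorem~\ref{thm:main}, condition (i) of Theorem~\ref{thm:criterion} holds.
\end{lemma}

\begin{proof}
Let $x\in X(\bk)$ and $E=(\Gamma_x)^0_{\red}$. Since $G$ fixes $x$, the map $E\to G$ is an isogeny, and $E$ is reductive. Two vectors in $T_xX$ give isomorphic objects of $X(\bk[\epsilon])$ exactly when they lie in the same $H_x(\bk)$-orbit. So the $E$-orbits in $T_xX$ are finite, and $E$ acts trivially on $T_xX$.

It remains to show that every torus $T\subset E$ acts trivially on $\fh_x$. Write $\oh(H_x^0)=\bk[t_1,\dots,t_m]/J$, where $t_i$ has weight $w_i$ and $J\subset\fm^2$ for $\fm=(t_1,\dots,t_m)$. The cotangent complex of $BH_x$ at its base point is $Le^*L_{H_x}[-1]$, so the tangent space of $BH_x$ is $(J/\fm J)^\vee$. It embeds equivariantly in $T_xX$, because $BH_x\to X$ is a monomorphism. Hence $T$ acts trivially on $J/\fm J$.

Fix $i$. As $H_x$ is finite, some monomial $t_i^a$ with $a>0$ occurs in an element $f\in J$. Choose $a$ minimal and $f$ homogeneous for $T$. Then $f\notin\fm J$, and $f$ has weight $aw_i$. Therefore $w_i=0$.
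\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Some reparameterization acts trivially: in case (a) by Lemma~\ref{lem:tangent} and Theorem~\ref{thm:criterion}, and in cases (b) and (c) by Proposition~\ref{prop:reduced}. Proposition~\ref{prop:structure} gives (1)--(3).

For (4), the closed subgroup $\tG\subset\Gamma_x$ is smooth and connected of dimension $\dim\Gamma_x$, so it equals $(\Gamma_x)^0_{\red}$. Two trivializations agree at each $\bk$-point, since the stabilizers are finite. If $X$ is reduced, they are therefore equal. In case (a) they are equal by Lemma~\ref{lem:rigid}, as they are inert and $\Hom(\tG,\Ga)=0$.

A morphism $\cX\to Y'\times BG$ over $BG$ is the same as a morphism $\cX\to Y'$. By (3), we must show that the induced homomorphism $\tG_X\to I_{Y'}|_X$ is trivial. It is trivial at each $\bk$-point. If $Y'$ has separated diagonal, the two arguments just given apply. If $Y'$ is Deligne--Mumford, we use instead that the identity section of $I_{Y'}$ is open.

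The converse holds because $\tG(\bk)\to G(\bk)$ is surjective.
\end{proof}

\section{Normal stacks with linearly reductive stabilizers}

We prove Theorem~\ref{thm:normal} by treating reductive and unipotent groups separately. Its hypotheses are in force throughout this section.

\subsection{Local structure}

\begin{lemma}\label{lem:chart}
Let $\cZ$ be a normal stack all of whose stabilizers are linearly reductive. Then $\cZ$ is covered by representable \'etale morphisms $[W/D]\to\cZ$, where $W$ is a normal affine variety, $D$ is a connected reductive group, and $L=[D,D]$ acts trivially on $W$. If $p>0$, we can take $D$ to be a torus.
\end{lemma}

\begin{proof}
Let $z\in\cZ(\bk)$ and $D=\Stab_{\cZ}(z)^0$. By \cite[Thm.~1.1]{AHR}, there are an affine $D$-scheme $W$ with a fixed point $w$ and an \'etale morphism $([W/D],w)\to(\cZ,z)$. Since the diagonal is separated, this morphism can be taken representable \cite[Prop.~5.7]{AHR2}.

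If $p>0$, then $D$ is diagonalizable. We embed it in a torus $D'$ and replace $(W,D)$ by $(W\times^DD',D')$. In either characteristic $W$ is now smooth over $\cZ$, hence normal, and we replace it by the connected component of $w$. This finishes the proof for $p>0$.

Let $p=0$, and suppose that $L$ acts nontrivially. The general fiber of $W\to W/\!/L$ has positive dimension, and so does the fiber through $w$. In the latter fiber, choose an $L$-orbit $O\neq\{w\}$ of minimal dimension. The only closed orbit in the fiber is $\{w\}$, so $\overline O=O\cup\{w\}$. Stabilizers in $L$ are normal subgroups of stabilizers in $D$, and are therefore linearly reductive. Hence $O$ is affine, and its complement in $\overline O$ has codimension one. Thus $O$ is a homogeneous affine curve, that is, $\bA^1$ or $\Gm$. These curves have solvable automorphism groups, whereas $L$ is perfect. This is a contradiction.
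\end{proof}

A representable \'etale morphism identifies tangent spaces and induces open immersions on stabilizers. So inertness can be tested on these charts. For a chart $[W/D]$, let $T_0$ be the largest central torus of $D$ that acts trivially on $W$. It is a subgroup of the inertia of $[W/D]$.

\subsection{Reductive groups}

\begin{proposition}\label{prop:normal-red}
Theorem~\ref{thm:normal} holds if $G$ is reductive.
\end{proposition}

\begin{proof}
We check the two conditions of Theorem~\ref{thm:criterion}.

For (i), let $T\subset G$ be a torus, and apply Lemma~\ref{lem:chart} to $[X/T]$. A chart has the form $[W/D]=[X'/T]$, with $X'\to X$ equivariant, representable and \'etale. The map $[W/D]\to BT$ induces a homomorphism $\rho\colon T_0\to T$, which is constant because $W$ is connected. By construction, $\rho$ has a trivialization on $X'$.

The kernel $N$ of the action on $W$ contains $L$, so $N^0_{\red}=T_0L$. The torus $D/N$ acts faithfully on the variety $W$, so $N$ is the stabilizer of a general point. Since $T$ fixes the $\bk$-points, $N^0_{\red}$ surjects onto $T$, and hence so does $T_0$. Trivializations are inert, so every element of $T(\bk)$ has a lift as in (i). As tori generate $G$, condition (i) holds.

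For (ii), now let $[W/D]$ be a chart of $X$. We claim that $\Lambda_X|_W$ is the constant sheaf of cocharacters of $T_0$. These cocharacters are inert. Conversely, let $\lambda$ be an inert cocharacter at $w\in W(\bk)$. It centralizes $D_w^0\supset L$, so it is central in $D$. It acts trivially on $\Lie D$ and on $T_w[W/D]=\coker(\Lie D\to T_wW)$, and hence on $T_wW$. Since $W$ is integral, $\lambda$ acts trivially on $W$. This proves the claim on stalks.

Choose $n$ such that $\cE_n$ is a torsor. It is locally constant, so it is represented by an \'etale morphism $\mathcal Y\to X$, with $\mathcal Y$ locally of finite type. A connected component $\mathcal Y_0$ is normal, hence irreducible. Let $S\to X$ be a connected smooth chart of finite type on which $\cE_n$ is constant. Then $\mathcal Y_0\times_XS$ is a disjoint union of copies of $S$. The preimage in it of a nonempty quasi-compact open of $\mathcal Y_0$ is dense and quasi-compact, so there are only finitely many copies.

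Thus $\mathcal Y_0\to X$ is finite \'etale, and it is surjective because $X$ is connected. Locally it gives a nonempty finite set of sections of $\cE$, which is a torsor under a sheaf of $\bQ$-vector spaces. The barycenter of these sections is a global section, so $o=0$.
\end{proof}

\subsection{Unipotent groups}

\begin{proposition}\label{prop:Ga}
If $G=\Ga$, then $G$ acts trivially on $X$.
\end{proposition}

\begin{proof}
Let $[W/D]$ be a chart of $X$, and let $E\subset\Gamma_W$ be the centralizer of $L_W$, which is a closed subgroup. At each geometric point $w$ there is an exact sequence
\[1\to F_w\to E_w\to\Ga\to1,\]
where $F_w^0$ is diagonalizable and the order of $F_w/F^0_w$ is invertible in $\bk$. For $p>0$ this holds because $L=1$. For $p=0$ it holds because $L$ is the derived group of $H_w^0$, so that $L$ is normal in $\Gamma_w$ and $\Gamma_w^0=L\cdot E_w^0$.

It follows that $(E_w)^0_{\red}$ is the product of a central torus and a unipotent group $U_w$. As $F_w$ has no nontrivial unipotent subgroup scheme, $U_w\to\Ga$ is an isomorphism. The component group of $E_w$ has invertible order, so $U_w$ contains every unipotent element of $E_w$.

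Let $K=\bk(W)$. Over a separable closure of $K$, the map $E^0\to\Ga$ is a torsor under the diagonalizable group $F^0$. The affine line has only constant units and has trivial Picard group. So this torsor has exactly one section through the identity, and the same is true over $\bK$. By Galois descent, the inverse of $U_{\bK}\to\Ga$ is a lift defined over $K$. Let $Z\subset E$ be the closure of its image $U_K$.

We claim that every $z\in Z(\bk)$ is unipotent. Choose a discrete valuation ring $R$ and a morphism $\Spec R\to Z$ that sends the generic point to the generic point and the closed point to $z$. The closure $M$ of $U_K\otimes_K\operatorname{Frac}R$ in $E_R$ is a flat commutative subgroup, and its special fiber contains $z$. For $n$ invertible in $\bk$, multiplication by $n$ is \'etale on $M$. So $M[n]$ is \'etale and separated over $R$ with trivial generic fiber, and is therefore trivial. The geometric special fiber of $M$ is thus a commutative affine group with no nontrivial element of invertible order. All its points are unipotent, which proves the claim.

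Consequently $Z\to\Ga\times W$ is injective on $\bk$-points, and so it is quasi-finite. Lemma~\ref{lem:zmt} gives a lift over $W$. Its image at $w\in W(\bk)$ is $U_w$, the unipotent radical of $(\Gamma_w)^0_{\red}$, which does not depend on the chart. Fiber products of charts over $X$ are reduced, so these lifts glue to a trivialization.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $U\subset G$ be a smooth connected unipotent normal subgroup that acts trivially on $X$. Then the action of $G$ is induced by an action of $G/U$ on $X$.
\end{lemma}

\begin{proof}
At $x\in X(\bk)$, two trivializations of $U$ differ by a homomorphism from $U$ to the center of $H_x^0$. This center is diagonalizable, so they agree at $x$. As $X$ is reduced, the trivialization $\sigma$ is unique. The reduced closed substack $\sigma(U_X)\subset\Gamma$ is therefore stable under $G(\bk)$. It descends along the $G$-torsor $\Gamma\to I_{\cX}$ to a smooth closed subgroup $\cU\subset I_{\cX}$.

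The morphism $\cX\to B(G/U)$ kills $\cU$. We obtain a morphism
\[\cX\to(\cX\rig\cU)\times_{B(G/U)}BG\]
of gerbes over $\cX\rig\cU$. It is an isomorphism on relative inertia, hence an isomorphism. So $\cX\rig\cU\to B(G/U)$ has fiber $X$ and defines the required action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
A nontrivial smooth connected unipotent group contains a central $\Ga$. By Proposition~\ref{prop:Ga}, Lemma~\ref{lem:quotient} and induction on the dimension, the unipotent radical $R_uG$ acts trivially on $X$. By Lemma~\ref{lem:quotient}, the action comes from the reductive group $G/R_uG$, which also fixes the $\bk$-points. Proposition~\ref{prop:normal-red} gives a reparameterization of $G/R_uG$ that acts trivially. Its pullback is a reparameterization of $G$ that acts trivially, and Proposition~\ref{prop:structure} completes the proof.
\end{proof}

\end{document}
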